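# A Short Proof of Bootstrap Consistency for Generalized Grenander-type Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Jansson and Nagasawa (2024) derived the limiting distribution of generalized Grenander-type estimators and showed that a reshaped bootstrap estimates it consistently. We give a short, self-contained proof of their main theorem. The slope of a greatest convex minorant is compared with a given level through the sign of a difference of two infima. That difference is Lipschitz in the uniform norm and, in the limit, has no atom at zero. A single argument then yields the limit law, its continuity, and the validity of the bootstrap, without an argmax theorem or lower semi-continuous minorants. A closed range condition turns out to be unnecessary. We also show by example that the growth condition on the estimated drift must be read uniformly, as it is in the original proof.

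## 1. Introduction

Many estimators of monotone functions are slopes of greatest convex minorants (GCMs). Their pointwise limit theory goes back to Prakasa Rao (1969), and was extended to points with vanishing derivatives by Wright (1981) and Leurgans (1982). Westling and Carone (2020) studied the class of generalized Grenander-type estimators, in which the minorant is taken after an estimated transformation of the domain.

The nonparametric bootstrap is inconsistent for such estimators (Kosorok, 2008; Sen, Banerjee and Woodroofe, 2010). Cattaneo, Jansson and Nagasawa (2024), henceforth CJN, restored consistency by replacing the drift of the bootstrap process with an estimate. Their Theorem 1 gives the limit law of the estimator, the same limit law for its reshaped bootstrap version, and consistency in Kolmogorov distance.

The proof in CJN passes from slopes to locations of minima by a generalization of the switch relation of Groeneboom (1985). Six further technical lemmas, mostly about lower semi-continuous minorants, support this passage. Consistency and tightness of the minimizer are established twice, once for the estimator and once for the bootstrap, and the argmax theorem of Cox (2022) is then applied. A separate argument shows that the limiting minimizer is unique and has a continuous distribution. Cattaneo, Cox, Jansson and Nagasawa (2025) obtained this last property in greater generality from the Cameron–Martin theorem. We know of no other proof of the theorem as a whole.

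Our proof compares the values of two infima and never asks where, or whether, they are attained. It has three lemmas: a deterministic sign relation, the absence of ties in the limit, and a localization lemma that serves the estimator and the bootstrap alike. Beyond basic facts about weak convergence, it uses only textbook properties of Brownian motion.

Several ingredients have precedents. The sign relation is a variant of the switch relation and of the max–min formula for isotonic regression. Comparing extrema on the two sides of a point is a classical device (Chernoff, 1964; Groeneboom, 1989; see also Ferger, 2022, proof of Lemma A.3). Pairing a local limit with a global lower bound follows Leurgans (1982) and Anevski and Hössjer (2006). The latter is the closest general result; it treats an untransformed domain and a non-random convex drift, and truncates the minorant itself. The decomposition into noise and drift is that of Westling and Carone (2020) and CJN, and the dyadic summation is as in Kim and Pollard (1990). Ties are excluded by the usual argument that Brownian maxima over disjoint intervals differ (Mörters and Peres, 2010, Chapter 2). Our contribution is the arrangement: we localize on the transformed scale, where the minorant is taken, and use a comparison that tolerates arbitrary discontinuities.

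Section 2 describes the setup and Section 3 states the theorem. Appendix A states two technical results and gives an example concerning one of the assumptions. Appendix B contains the proofs.

### 1.1. Notation and Definitions

We write $\mathsf{GCM}_J(f)$ for the greatest convex minorant of $f$ on an interval $J$, $\partial_-$ for the left derivative, and $\|f\|_S=\sup_S|f|$. If $\Phi$ is non-decreasing and right-continuous on $I$, then $\Phi^-(y)=\inf\{x\in I:\Phi(x)\ge y\}$. At a left endpoint of $I$ we set $\Phi(x-)=\Phi(x)$.

The symbols $\mathbb P$, $\mathbb E$, $o_{\mathbb P}$ and $O_{\mathbb P}$ refer to the joint law of the data and the bootstrap draws, while $\mathbb P_n^*$ and $\mathbb E_n^*$ are conditional on the data. "With probability approaching one" is abbreviated w.p.a.1. Weak convergence is denoted by $\rightsquigarrow$, and conditional weak convergence in probability by $\rightsquigarrow_{\mathbb P}$. For processes, both refer to uniform convergence on compacta (van der Vaart and Wellner, 1996). In particular, $G_n^*\rightsquigarrow_{\mathbb P}\mathcal G$ implies $\mathbb E_n^*h(G_n^*)\to_{\mathbb P}\mathbb Eh(\mathcal G)$ for every $K$ and every bounded Lipschitz function $h$ on $\ell^\infty[-K,K]$. As in CJN, measurability is taken for granted.

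## 2. Setup

The parameter of interest is $\theta_0(\mathsf x)$, where $\theta_0$ is a function on an interval $I$. Given a transformation $\Phi_0$ of $I$, put
$$\Gamma_0(x)=\int_0^{\Phi_0(x)}\theta_0(\Phi_0^-(y))\,dy .$$
Estimators $(\widehat\Gamma_n,\widehat\Phi_n)$ of $(\Gamma_0,\Phi_0)$ and an endpoint $\widehat u_n$ determine the generalized Grenander-type estimator
$$\widehat\theta_n(\mathsf x)=\partial_-\mathsf{GCM}_{[0,\widehat u_n]}(\widehat\Gamma_n\circ\widehat\Phi_n^-)\big(\widehat\Phi_n(\mathsf x)\big).$$
Let $q$ be the order of the first non-vanishing derivative of $\theta_0$ at $\mathsf x$, and let $I^\delta=[\mathsf x-\delta,\mathsf x+\delta]$.

**Assumption A.** There is a $\delta>0$ such that:

- **(A1)** $I^\delta\subseteq I$.
- **(A2)** $\theta_0$ is bounded and non-decreasing on $I$, and of class $C^q$ on $I^\delta$.
- **(A3)** $\Phi_0$ is bounded, continuous, non-negative and non-decreasing on $I$, and of class $C^1$ on $I^\delta$, with $\phi:=\partial\Phi_0(\mathsf x)\neq0$.

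This is Assumption A of CJN without its additional smoothness conditions. Monotonicity forces $q$ to be odd and both $\phi$ and $\partial^q\theta_0(\mathsf x)$ to be positive. Define
$$a_n=n^{1/(1+2q)},\qquad r_n=a_n^q,\qquad \mathcal M(v)=\mathcal Dv^{q+1},\qquad \mathcal D=\frac{\phi\,\partial^q\theta_0(\mathsf x)}{(q+1)!},$$
and note that $\sqrt{na_n}=a_n^{q+1}$. With $\mathcal G$ a positive multiple of two-sided standard Brownian motion, the limit law is expressed through
$$X=\mathcal G+\mathcal M,\qquad S=\partial_-\mathsf{GCM}_{\mathbb R}(X)(0).$$

## 3. Bootstrap-Assisted Distributional Approximation

Let $(\widehat\Gamma_n^*,\widehat\Phi_n^*,\widehat u_n^*)$ be a bootstrap version of $(\widehat\Gamma_n,\widehat\Phi_n,\widehat u_n)$, and let $\widetilde M_n$ be an estimated drift. The reshaped bootstrap estimator of CJN is
$$\widetilde\theta_n^*(\mathsf x)=\partial_-\mathsf{GCM}_{[0,\widehat u_n^*]}(\widetilde\Gamma_n^*\circ\widehat\Phi_n^{*-})\big(\widehat\Phi_n^*(\mathsf x)\big),$$
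where
$$\widetilde\Gamma_n^*(x)=\widehat\Gamma_n^*(x)-\widehat\Gamma_n(x)+\widehat\theta_n(\mathsf x)\widehat\Phi_n(x)+\widetilde M_n(x-\mathsf x).$$
The noise in the two estimators is
$$\widehat N_n=\widehat\Gamma_n-\Gamma_0-\theta_0(\mathsf x)(\widehat\Phi_n-\Phi_0),\qquad
\widehat N_n^*=\widehat\Gamma_n^*-\widehat\Gamma_n-\widehat\theta_n(\mathsf x)(\widehat\Phi_n^*-\widehat\Phi_n),$$
with localized versions
$$\widehat G_n(v)=a_n^{q+1}\big[\widehat N_n(\mathsf x+v/a_n)-\widehat N_n(\mathsf x)\big],\qquad
\widehat G_n^*(v)=a_n^{q+1}\big[\widehat N_n^*(\mathsf x+v/a_n)-\widehat N_n^*(\mathsf x)\big].$$

### 3.1. Heuristics

After an affine change of coordinates, each normalized estimator is the slope at zero of the GCM of a process $X_n$ that resembles $X$ on compacta and grows at least quadratically. The slope is not a continuous functional of $X_n$. However, it exceeds $t$ essentially when $X_n(w)-tw$ gets lower to the left of zero than to the right.

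The difference between these two infima is a Lipschitz functional, and quadratic growth confines both infima to a compact set. The difference therefore converges weakly. Its sign converges as well, because the two Brownian infima are almost surely unequal. The same fact shows that $S$ has no atoms.

### 3.2. Main result

**Assumption B.** There is a $\delta>0$ such that the conditions below hold, where $(G_n,\Phi_n,u_n)$ stands for each of $(\widehat G_n,\widehat\Phi_n,\widehat u_n)$ and $(\widehat G_n^*,\widehat\Phi_n^*,\widehat u_n^*)$.

- **(B1)** $\widehat G_n\rightsquigarrow\mathcal G$ and $\widehat G_n^*\rightsquigarrow_{\mathbb P}\mathcal G$.
- **(B2)** For some $\beta<q+1$ and some events $\mathcal A_n$ with $\mathbb P[\mathcal A_n]\to1$,
$$\sup_{V\in[1,a_n\delta]}\mathbb E\Big[V^{-\beta}\sup_{|v|\in[V,2V]}|G_n(v)|\,\mathbb 1_{\mathcal A_n}\Big]=O(1).$$
- **(B3)** $\|\widehat\Gamma_n-\Gamma_0\|_I+\|\widehat\Gamma_n^*-\widehat\Gamma_n\|_I=o_{\mathbb P}(1)$.
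- **(B4)** $\|\Phi_n-\Phi_0\|_I+a_n\|\Phi_n-\Phi_0\|_{I^\delta}=o_{\mathbb P}(1)$.
- **(B5)** $u_n\ge u_0+o_{\mathbb P}(1)$ for some $u_0>\Phi_0(\mathsf x)$.
- **(B6)** $\Phi_n$ is non-negative, non-decreasing and right-continuous on $I$, and takes the values $0$ and $u_n$.
- **(B7)** $a_n^{q+1}\sup_{x\in I^\delta}[\Phi_n(x)-\Phi_n(x-)]=o_{\mathbb P}(1)$.

Each condition follows at once from the one with the same label in CJN. Their (B6) also requires $\Phi_n(I)\cap[0,u_n]$ to be closed, which we do not need.

**Assumption C.** The function $v\mapsto a_n^{q+1}\widetilde M_n(v/a_n)$ converges in probability to $\mathcal M$, uniformly on compacta. Moreover, for some $c,\delta>0$, w.p.a.1,
$$\widetilde M_n(z)\ge c\,(|z|\wedge\delta)^{q+1}\quad\text{for all }|z|\ge a_n^{-1}\text{ with }\mathsf x+z\in I.\tag{1}$$

In CJN the growth condition is printed as
$$\mathbb P\Big[\inf_{|z|>1/K}\widetilde M_n(z)\ge cK^{-(q+1)}\Big]\to1\quad\text{for every }K>0.\tag{2}$$
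Their proof uses it uniformly in $K$, in the form that, w.p.a.1, $\widetilde M_n(z)\ge c|z|^{q+1}$ for all $|z|\ge a_n^{-1}$. That bound implies (1). Both drift estimators constructed in CJN satisfy it, since each is at least $\widetilde{\mathcal D}_nz^{q+1}$ for some $\widetilde{\mathcal D}_n\to_{\mathbb P}\mathcal D$. Some uniformity is indispensable: if (2) is imposed only for each fixed $K$, the bootstrap conclusions are false (Appendix A.3).

**Theorem 1** (CJN, Theorem 1). *Under Assumptions A, B and C,*
$$r_n\big(\widehat\theta_n(\mathsf x)-\theta_0(\mathsf x)\big)\rightsquigarrow S/\phi,\tag{3}$$
$$r_n\big(\widetilde\theta_n^*(\mathsf x)-\widehat\theta_n(\mathsf x)\big)\rightsquigarrow_{\mathbb P}S/\phi,\tag{4}$$
*and*
$$\sup_{t\in\mathbb R}\Big|\mathbb P_n^*\big[\widetilde\theta_n^*(\mathsf x)-\widehat\theta_n(\mathsf x)\le t\big]-\mathbb P\big[\widehat\theta_n(\mathsf x)-\theta_0(\mathsf x)\le t\big]\Big|=o_{\mathbb P}(1).\tag{5}$$

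The proof of (3) uses neither Assumption C nor the bootstrap parts of Assumption B.

## Appendix A: Technical Results

### A.1. Sign Relation

Call $f:J\to\mathbb R$ *coercive* if $J$ is an interval with $0$ in its interior and $f(w)\ge\kappa w^2-R$ on $J$ for some $\kappa>0$ and $R\in\mathbb R$. For such $f$ and $t\in\mathbb R$, define
$$\Delta_t(f)=\lim_{\epsilon\downarrow0}\Big[\inf_{w\ge-\epsilon}\{f(w)-tw\}-\inf_{w\le\epsilon}\{f(w)-tw\}\Big],$$
with $w$ ranging over $J$. The limit exists because each infimum is bounded and monotone in $\epsilon$. For continuous $f$ one may set $\epsilon=0$. In general, the overlap of the two half-lines is what makes semi-continuity unnecessary.

**Lemma A.1.** *Let $f$ be coercive and let $s=\partial_-\mathsf{GCM}_J(f)(0)$. Then $s\le t$ implies $\Delta_t(f)\le0$, and $s\ge t$ implies $\Delta_t(f)\ge0$. Consequently,*
$$\mathbb 1(\Delta_t(f)<0)\le\mathbb 1(s\le t)\le\mathbb 1(\Delta_t(f)\le0).\tag{6}$$

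### A.2. Continuity of the Limiting Distribution

**Lemma A.2.** *Almost surely, $X$ is coercive. For every $t$, $\mathbb P[\Delta_t(X)=0]=0$ and $\mathbb P[S=t]=0$.*

### A.3. The Growth Condition

**Example.** Let $I=[0,2]$, $\mathsf x=1$, $\theta_0(x)=x$ and $\widehat u_n=\widehat u_n^*=2$, and let $\Phi_0$, $\widehat\Phi_n$ and $\widehat\Phi_n^*$ be the identity. With independent two-sided Brownian motions $W$ (the data) and $W^*$, put
$$\widehat\Gamma_n(x)=x^2/2+n^{-1/2}W(x-1),\qquad\widehat\Gamma_n^*(x)=\widehat\Gamma_n(x)+n^{-1/2}W^*(x-1).$$
By Brownian scaling, Assumptions A and B hold, also in the form given in CJN, with $q=1$ and $\beta=\delta=1/2$.

Let $\widetilde M_n(z)=z^2/2$, except that $\widetilde M_n(n^{-1/6})=-1$. The exceptional point tends to zero, but more slowly than $a_n^{-1}=n^{-1/3}$. Hence the convergence in Assumption C holds, and so does (2) for each fixed $K$, with $c=1/2$.

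Here $\widetilde\theta_n^*(1)-\widehat\theta_n(1)=\partial_-\mathsf{GCM}_{[-1,1]}(f_n)(0)$, where $f_n=n^{-1/2}W^*+\widetilde M_n$. The two infima in $\Delta_{-1/2}(f_n)$ tend in probability to $-1$ and $-1/8$, respectively. By Lemma A.1, $\widetilde\theta_n^*(1)-\widehat\theta_n(1)<-1/2$ w.p.a.1. Thus (4) fails and, in view of (3), so does (5).

## Appendix B: Proofs

### B.1. Proof of Lemma A.1

Subtracting $tw$ from $f(w)$, we may assume $t=0$. Let $m=\mathsf{GCM}_J(f)(0)$. By convexity of the minorant, $f(w)\ge m+sw$ on $J$.

Suppose $s\le0$ and fix $\epsilon>0$. Then $\inf_{w\le\epsilon}f(w)\ge m+s\epsilon$. We claim that $\inf_{w\ge-\epsilon}f(w)\le m$. Otherwise, since $f$ grows quadratically, there is an $\eta>0$ such that
$$f(w)\ge m+\eta(w+\epsilon)$$
for all $w\ge-\epsilon$. The inequality also holds for $w<-\epsilon$, where $f(w)\ge m$. Its right side is then a convex minorant of $f$ that exceeds $m$ at zero, a contradiction. Letting $\epsilon\downarrow0$ gives $\Delta_0(f)\le0$.

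The argument used only the bound $f(w)\ge m+sw$, so the case $s\ge0$ follows by reflection. ∎

### B.2. Proof of Lemma A.2

Brownian motion has independent normal increments, and almost surely $\mathcal G(v)/v\to0$ as $|v|\to\infty$ and $\liminf_{v\downarrow0}\mathcal G(v)/v=-\infty$ (Mörters and Peres, 2010, Chapter 1). Since $q+1\ge2$ is even and $\mathcal D>0$, the first limit shows that $X$ is coercive.

Let $H(v)=X(v)-tv$. This process is continuous with $H(0)=0$, and by the second limit it takes negative values on $(0,\infty)$. Therefore, almost surely, $\inf_{v\ge0}H(v)=\inf_{v\ge1/j}H(v)$ for some integer $j\ge1$. For that $j$,
$$\Delta_t(X)=H(1/j)+\Big[\inf_{v\ge1/j}\{H(v)-H(1/j)\}-\inf_{v\le0}H(v)\Big].$$
For each fixed $j$, the bracket is independent of the non-degenerate normal variable $H(1/j)$, so the right side vanishes with probability zero. A union over $j$ gives $\mathbb P[\Delta_t(X)=0]=0$. By Lemma A.1, $S=t$ implies $\Delta_t(X)=0$. ∎

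### B.3. Technical Lemma

We treat the two estimators together, using the following notation.

| | Case 1 | Case 2 |
|---|---|---|
| $\theta_n,\ \vartheta_n$ | $\widehat\theta_n(\mathsf x),\ \theta_0(\mathsf x)$ | $\widetilde\theta_n^*(\mathsf x),\ \widehat\theta_n(\mathsf x)$ |
| $\Gamma_n,\ \Phi_n,\ u_n$ | $\widehat\Gamma_n,\ \widehat\Phi_n,\ \widehat u_n$ | $\widetilde\Gamma_n^*,\ \widehat\Phi_n^*,\ \widehat u_n^*$ |
| $N_n,\ G_n,\ M_n$ | $\widehat N_n,\ \widehat G_n,\ M_0$ | $\widehat N_n^*,\ \widehat G_n^*,\ \widetilde M_n$ |
| $k$ | $\Gamma_0(\mathsf x)-\theta_0(\mathsf x)\Phi_0(\mathsf x)$ | $0$ |
| $\mathbb P_n,\ \mathbb E_n$ | $\mathbb P,\ \mathbb E$ | $\mathbb P_n^*,\ \mathbb E_n^*$ |

Here $M_0(z)=\Gamma_0(\mathsf x+z)-\theta_0(\mathsf x)\Phi_0(\mathsf x+z)-k$. In both cases,
$$\Gamma_n(x)-\vartheta_n\Phi_n(x)=k+N_n(x)+M_n(x-\mathsf x).\tag{7}$$
Parametrize $y\in[0,u_n]$ as $y=\Phi_n(\mathsf x)+\phi w/a_n$, let $J_n$ be the resulting interval of values of $w$, and define
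$$X_n(w)=a_n^{q+1}\big[\Gamma_n(\Phi_n^-(y))-\vartheta_ny-k-N_n(\mathsf x)\big],\qquad w\in J_n .$$
The GCM commutes with increasing affine changes of variable, positive scaling, and the addition of affine functions. Hence
$$T_n:=\phi\,r_n(\theta_n-\vartheta_n)=\partial_-\mathsf{GCM}_{J_n}(X_n)(0).\tag{8}$$

**Lemma B.1.** *Under the assumptions of Theorem 1, in either case, suppose $\vartheta_n=O_{\mathbb P}(1)$. Then:*

*(a) For every $K>0$, $[-K,K]\subseteq J_n$ w.p.a.1 and $\|X_n-G_n-\mathcal M\|_{[-K,K]}=o_{\mathbb P}(1)$.*

*(b) There are $\kappa>0$ and $R_n=O_{\mathbb P}(1)$ such that, w.p.a.1, $X_n(w)\ge\kappa w^2-R_n$ for all $w\in J_n$.*

*Proof.* The assumptions persist when $\delta$ is decreased. We use one $\delta$ throughout, small enough that $\phi/2\le\partial\Phi_0\le2\phi$ on $I^\delta$. Remainder terms are uniform over the indicated ranges.

**Drift.** Since $\Phi_0$ is continuous, a change of variables gives
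$$M_0(z)=\int_{\mathsf x}^{\mathsf x+z}[\theta_0-\theta_0(\mathsf x)]\,d\Phi_0 .$$
Thus $M_0$ is non-decreasing in $|z|$ on each side of zero, and $M_0(z)/z^{q+1}\to\mathcal D$ as $z\to0$ by Taylor's theorem. So $M_0$ also satisfies Assumption C, for $\delta$ small. In both cases, therefore, $M_n^q(v):=a_n^{q+1}M_n(v/a_n)$ converges in probability to $\mathcal M(v)$ uniformly on compacta and, w.p.a.1,
$$M_n^q(v)\ge c\,(|v|\wedge a_n\delta)^{q+1}\qquad\text{for }|v|\ge1.\tag{9}$$

**Noise.** By (B3) and (B4), $\|N_n\|_I=o_{\mathbb P}(1)$. By (B1), taking expectations in Case 2, $G_n\rightsquigarrow\mathcal G$ under $\mathbb P$. Since $\mathcal G$ is continuous, $G_n$ is bounded in probability and asymptotically equicontinuous on compacta.

Choose $\gamma\in(\beta\vee0,q+1)$. Summing (B2) over $V=1,2,4,\dots$ gives
$$\mathbb E\Big[\mathbb 1_{\mathcal A_n}\sup_{1\le|v|\le a_n\delta}|v|^{-\gamma}|G_n(v)|\Big]\le O(1)\sum_{j\ge0}2^{j(\beta-\gamma)}=O(1).$$
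Hence $|G_n(v)|\le O_{\mathbb P}(1)(1+|v|^\gamma)$ for $|v|\le a_n\delta$. Because $\gamma<q+1$ and $q+1\ge2$, this combines with (9) and $\|M_n^q\|_{[-1,1]}=O_{\mathbb P}(1)$ to give
$$G_n(v)+M_n^q(v)\ge cv^2/2-O_{\mathbb P}(1)\qquad\text{for }|v|\le a_n\delta.\tag{10}$$

**Change of scale.** For $w\in J_n$, put
$$x=\Phi_n^-(y),\qquad v=a_n(x-\mathsf x),\qquad e=\Phi_n(x)-y .$$
By (B6), $x\in I$ and $0\le e\le\Phi_n(x)-\Phi_n(x-)$. By (7) and the definition of $y$,
$$X_n(w)=G_n(v)+M_n^q(v)+a_n^{q+1}\vartheta_ne,\qquad \phi w=a_n[\Phi_n(x)-\Phi_n(\mathsf x)-e].\tag{11}$$
Call $w$ *near* if $x\in I^\delta$, and *far* otherwise.

For near $w$, (B7) gives $a_n^{q+1}e=o_{\mathbb P}(1)$. By (11), (B4) and the mean value theorem,
$$X_n(w)=G_n(v)+M_n^q(v)+o_{\mathbb P}(1),\qquad w=\frac{\partial\Phi_0(\xi)}{\phi}\,v+o_{\mathbb P}(1),\tag{12}$$
for some $\xi$ between $\mathsf x$ and $x$.

For far $w$, continuity of $\Phi_0$ gives $e\le2\|\Phi_n-\Phi_0\|_I=o_{\mathbb P}(1)$. By (11), (9) and $\|N_n\|_I=o_{\mathbb P}(1)$,
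$$X_n(w)\ge a_n^{q+1}\big[c\delta^{q+1}+o_{\mathbb P}(1)\big],\qquad \phi|w|/a_n=|\Phi_0(x)-\Phi_0(\mathsf x)|+o_{\mathbb P}(1).$$
Here $\phi\delta/2\le|\Phi_0(x)-\Phi_0(\mathsf x)|\le\|\Phi_0\|_I$. So, w.p.a.1, every far $w$ satisfies
$$X_n(w)\ge a_n^2\,c\delta^{q+1}/2,\qquad a_n\delta/4\le|w|\le2a_n\|\Phi_0\|_I/\phi.\tag{13}$$

(If $\inf I\notin I$, the definition of the estimator requires the endpoint $y=0$ either to be deleted or to be assigned a limit of values $\Gamma_n(x)$ as $x\downarrow\inf I$. That endpoint is far, and (13) passes to the limit.)

**Conclusion.** For near $w$, (12) gives $w^2\le8v^2+o_{\mathbb P}(1)$, so (10) yields $X_n(w)\ge cw^2/16-O_{\mathbb P}(1)$. For far $w$, (13) bounds $X_n(w)$ below by a fixed positive multiple of $w^2$. This proves (b).

Since $\Phi_n(\mathsf x)\to_{\mathbb P}\Phi_0(\mathsf x)\in(0,u_0)$, (B5) shows that $[-K,K]\subseteq J_n$ w.p.a.1. By (13) and (12), w.p.a.1 every $w\in[-K,K]$ is near and has $|v|\le2K+1$. Then $\xi\to\mathsf x$ uniformly, so $v=w+o_{\mathbb P}(1)$. Part (a) now follows from (12), the equicontinuity of $G_n$, and the convergence of $M_n^q$ to the continuous function $\mathcal M$. ∎

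### B.4. Proof of Theorem 1

Consider either case and suppose $\vartheta_n=O_{\mathbb P}(1)$. Fix $t$, and put $D=\Delta_t(X)$ and $D_n=\Delta_t(X_n)$. By Lemma B.1, $X_n$ is coercive w.p.a.1; when it is not, set $D_n=0$.

Let $\Delta_t^K(f)$ denote $\Delta_t$ applied to the restriction of $f$ to $[-K,K]$. This functional is $2$-Lipschitz on $\ell^\infty[-K,K]$. Both half-lines in the definition of $\Delta_t$ contain zero, so $\Delta_t(f)=\Delta_t^K(f)$ whenever $f(w)-tw\ge f(0)$ for all $|w|>K$. Consequently $D=\Delta_t^K(X)$ for all large $K$, almost surely. Likewise, by Lemma B.1(b) and $X_n(0)=O_{\mathbb P}(1)$,
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P\big[D_n\ne\Delta_t^K(X_n)\big]=0.\tag{14}$$

For bounded Lipschitz $h:\mathbb R\to\mathbb R$,
$$
\begin{aligned}
\mathbb E\big|\mathbb E_nh(D_n)-\mathbb Eh(D)\big|
&\le\mathbb E\big|h(D_n)-h(\Delta_t^K(G_n+\mathcal M))\big|\\
&\quad+\mathbb E\big|\mathbb E_nh(\Delta_t^K(G_n+\mathcal M))-\mathbb Eh(\Delta_t^K(X))\big|\\
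&\quad+\mathbb E\big|h(\Delta_t^K(X))-h(D)\big|.
\end{aligned}
$$
Let $n\to\infty$ and then $K\to\infty$. The first term vanishes by (14) and Lemma B.1(a), the second by (B1), and the third by bounded convergence. Hence $\mathbb E_nh(D_n)\to_{\mathbb P}\mathbb Eh(D)$.

By Lemma A.2, $D$ has no atom at zero. We can therefore choose bounded Lipschitz functions $h_1\le\mathbb 1(\cdot<0)$ and $h_2\ge\mathbb 1(\cdot\le0)$ with $\mathbb Eh_2(D)-\mathbb Eh_1(D)$ arbitrarily small. By (6) and (8),
$$h_1(D_n)\le\mathbb 1(T_n\le t)\le h_2(D_n),\qquad h_1(D)\le\mathbb 1(S\le t)\le h_2(D).$$
It follows that $\mathbb P_n[T_n\le t]\to_{\mathbb P}\mathbb P[S\le t]$ for every $t$. The limit is continuous in $t$ by Lemma A.2, so monotonicity and a finite grid of values of $t$ give
$$\sup_{t\in\mathbb R}\big|\mathbb P_n[T_n\le t]-\mathbb P[S\le t]\big|=o_{\mathbb P}(1).\tag{15}$$

In Case 1, $\vartheta_n$ is constant, so (15) holds and gives (3). In particular $\widehat\theta_n(\mathsf x)=O_{\mathbb P}(1)$, so (15) also holds in Case 2 and gives (4). Finally, (5) follows from the two versions of (15) and the triangle inequality, because the supremum in (5) is unchanged when both differences are multiplied by $\phi r_n$. ∎
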